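\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{maincor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{citedthm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dashto}{\dashrightarrow}
\newcommand{\lk}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
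\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\subjclass[2020]{14E07, 14E05, 14G27, 14J26}
\keywords{Cremona group; quotients; free products; Sarkisov links; non-closed fields}
\title{Quotients of the Cremona group over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest quotient of the plane Cremona group over a field $\kk$ in which $\PGL_3(\kk)$ becomes trivial. For every infinite field, we either compute this group or show that it surjects onto a free product of $|\kk|$ groups of order two. We deduce how large a free product of groups of order two can be as a quotient of the Cremona group: exactly over infinite fields, and asymptotically over finite fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The plane Cremona group $\Bir_\kk(\PP^2)$ is never simple \cite{CL13,Lon16}, but whether it has small quotients depends on the field $\kk$. We write
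\[
Q(\kk)=\Bir_\kk(\PP^2)/\langle\langle \PGL_3(\kk)\rangle\rangle .
\]
Every homomorphism to a finite or solvable group factors through $Q(\kk)$ (Lemma~\ref{lem:J}). Over an algebraically closed field $Q(\kk)$ is trivial by the Noether--Castelnuovo theorem, and Zimmermann showed that $Q(\mathbb R)$ is an uncountable direct sum of copies of $\ZZ/2\ZZ$ \cite{Zim18}. Schneider proved that $Q(\kk)$ surjects onto an infinite direct sum of copies of $\ZZ/2\ZZ$ whenever $\kk$ is perfect and $[\bar\kk:\kk]>2$, and refined the target to a free product indexed by conic bundles \cite[Theorems 1 and 4]{Sch22}. For perfect fields with a Galois extension of degree $8$, Lamy and Zimmermann had obtained a free product of at least $|\kk|$ copies of $\ZZ/2\ZZ$ from Bertini involutions \cite[Theorem C]{LZ20}. Both constructions were extended to imperfect fields in \cite[Theorem E]{BFSZ24}. In the other direction, $\Bir_\kk(\PP^2)$ is generated by involutions if $\kk$ is perfect \cite[Theorem 1.1]{LS21}.

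Our aim is to find, for each field, how large the target of such a homomorphism can be. Let $S(\kk)$ be the set of integers $2\le d\le 8$ that are degrees of field extensions of $\kk$, and let $\Lambda$ be the set of isomorphism classes of extensions of degree $5$. Let $W_I$ be the free product of copies of $\ZZ/2\ZZ$ indexed by a set $I$, and let $V$ be the direct sum of $|\kk|$ copies of $\ZZ/2\ZZ$.

\begin{theorem}\label{thm:main}
For each infinite field $\kk$, exactly one of the following holds.
\begin{enumerate}
\item\label{c:closed} $\kk$ is algebraically closed. Then $Q(\kk)$ is trivial.
\item\label{c:ab} $\kk$ is real closed, or $\kk\neq\bar\kk$ and $S(\kk)$ is $\emptyset$, $\{3\}$ or $\{5\}$. Then $Q(\kk)\simeq V$.
\item\label{c:two} $S(\kk)=\{2\}$ and $\kk$ is not real closed. Then $Q(\kk)\simeq V\ast V$.
\item\label{c:twofive} $S(\kk)=\{2,5\}$. Then $Q(\kk)$ has the presentation given in Proposition~\ref{prop:presentation}, and it surjects onto $V\ast V\ast W_\Lambda$.
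\item\label{c:univ} $S(\kk)$ contains $6$, $7$ or $8$, or contains both $3$ and $5$. Then $Q(\kk)$ surjects onto $W_\kk$.
\end{enumerate}
\end{theorem}

So the direct sum in \cite[Theorem 1]{Sch22} cannot be replaced by any non-abelian group in case~\eqref{c:ab}, whereas in case~\eqref{c:univ} it can be replaced by any group of cardinality at most $|\kk|$ that is generated by involutions. The next result gives the optimal number of free factors.

\begin{theorem}\label{thm:rank}
For each field $\kk$ there is a cardinal $r(\kk)$ such that $\Bir_\kk(\PP^2)$ surjects onto $W_I$ if and only if $|I|\le r(\kk)$. In the five cases of Theorem~\ref{thm:main} it is equal to
\[
0,\qquad 1,\qquad 2,\qquad 2+|\Lambda|,\qquad |\kk|,
\]
respectively. For finite fields it is finite, and $r(\FF_q)=\frac{47}{168}\,q^8+O(q^7)$.
\end{theorem}

\begin{maincor}\label{cor:main}
Let $\kk$ be any field.
\begin{enumerate}
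\item If $\kk$ is infinite, the quotients of $Q(\kk)$ are exactly the groups of cardinality at most $|\kk|$ that are elementary abelian $2$-groups in case~\eqref{c:ab}; generated by two elementary abelian $2$-subgroups in case~\eqref{c:two}; generated by involutions in case~\eqref{c:univ} with $\kk$ perfect.
\item In cases \eqref{c:closed} and \eqref{c:ab} all finite quotients of $\Bir_\kk(\PP^2)$ are abelian. Over every other field, a subgroup of finite index surjects onto a non-abelian free group.
\item Every finite group generated by involutions is a quotient of $\Bir_\kk(\PP^2)$ if and only if $r(\kk)$ is infinite.
\end{enumerate}
\end{maincor}

All cases occur. For instance, the Hahn series fields $\mathbb C((\ZZ_{(5)}))$, $\mathbb R((\ZZ_{(11)}))$, $\mathbb R((\ZZ_{(5)}))$ and $\mathbb C((\ZZ_{(7)}))$ are in cases \eqref{c:ab} to \eqref{c:univ}, respectively. Over the third one, the Cremona group surjects onto a free product of three groups of order two, but not of four. Over the last one, the constructions quoted above give only abelian quotients.

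We do not determine the isomorphism type of $Q(\kk)$ in case~\eqref{c:univ} or over finite fields. Nor do we prove that $Q(\kk)$ is generated by involutions for the imperfect fields of case~\eqref{c:univ}.

Our homomorphisms are obtained by counting Sarkisov links, as in \cite{LZ20,BLZ21,Sch22}. That Geiser involutions should give further homomorphisms was suggested in the introduction of \cite{LZ20}. Here the reason is that the relevant relations are centrally symmetric. This symmetry is exploited in \cite{LS21}, and links between del Pezzo surfaces are counted for non-rational surfaces in \cite{BSY22,KY25}. For the upper bounds, the main point is to understand the maps that preserve a pencil of concentric circles, modulo linear maps. Over $\mathbb R$ this is done in \cite{Zim18}, where only points of degree at most $2$ exist. To treat points of all degrees we prove a statement on skew polynomials (Proposition~\ref{prop:skew}), by an induction on the degree inspired by Milnor's computation of $K_2$ of a rational function field \cite{Mil70}.

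Here is the plan. Section~\ref{sec:prelim} recalls the Sarkisov program, and Section~\ref{sec:relations} lists the relations we need. Section~\ref{sec:algebra} contains two purely algebraic statements. In Section~\ref{sec:hom} we construct the homomorphisms, and in Section~\ref{sec:few} we compute $Q(\kk)$ in the remaining cases and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:rank} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:bounds}.

\section{Preliminaries}\label{sec:prelim}

Surfaces are regular, projective and rational over $\kk$, maps are defined over $\kk$, and points are closed points. Distinct points on a del Pezzo surface are \emph{general} if their blow-up is again a del Pezzo surface. For an integral curve $C$ on a surface, $h^0(\OO_C)$ divides every intersection number with $C$, and $C^2+K\cdot C=-2\chi(\OO_C)$.

\subsection{Sarkisov links}

A \emph{rank $r$ fibration} is a contraction from a surface onto a point or onto $\PP^1$, of relative Picard rank $r$ and with relatively ample anticanonical divisor. Those of rank $1$ are the Mori fiber spaces. A rank $2$ fibration dominates exactly two of them, and the birational map between the two is a \emph{link}. The links dominated by a rank $3$ fibration are the edges of a \emph{polygon}, and their composition is an isomorphism; this is an \emph{elementary relation}.

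\begin{citedthm}[{\cite[Theorems C and 3.17]{BFSZ24}; for perfect fields \cite{Isk96,LZ20}}]\label{thm:sarkisov}
Let $\kk$ be any field.
\begin{enumerate}
\item The groupoid of birational maps between rational Mori fiber spaces is generated by links and isomorphisms of Mori fiber spaces. Its relations are generated by the elementary relations and the trivial ones, which express that links can be inverted and composed with isomorphisms, and that isomorphisms can be composed.
\item A rational Mori fiber space is $\PP^2$, a del Pezzo surface $X_d$ of Picard rank $1$ and degree $d\in\{8,6,5\}$, a Hirzebruch surface $\FF_n$, or a conic bundle $C_6$ or $C_5$, obtained by blowing up a point of degree $2$ on some $X_8$ or of degree $4$ on $\PP^2$.
\item The links are the elementary transformations between conic bundles of the same degree, the exchange of the rulings of $\FF_0$, and the links in Table~\ref{tab:links} and their inverses.
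\end{enumerate}
\end{citedthm}

\begin{table}[ht]
\centering
$\begin{array}{c|cccccccc}
a&1&2&3&4&5&6&7&8\\ \hline
\PP^2&\FF_1&X_8,1&\PP^2,3&C_5&X_5,1&\PP^2,6&\PP^2,7&\PP^2,8\\
X_8&\PP^2,2&C_6&X_6,1&X_8,4&X_5,2&X_8,6&X_8,7&\\
X_6&X_8,3&X_6,2&X_6,3&X_6,4&X_6,5&&&\\
X_5&\PP^2,5&X_8,5&X_5,3&X_5,4&&&&
\end{array}$
\medskip
\caption{The link given by a general point of degree $a$: the type of its target, and the degree of the base point of its inverse.}\label{tab:links}
\end{table}

\begin{definition}\label{def:label}
A \emph{labelling} assigns to each link $\chi$ an element $\omega(\chi)$ of a group $\Gamma$, in such a way that $\omega(\chi^{-1})=\omega(\chi)^{-1}$, that $\omega(\chi)$ does not change when $\chi$ is composed with isomorphisms, and that the product of the labels around each polygon is $1$.
\end{definition}

By Theorem~\ref{thm:sarkisov}, a labelling induces a homomorphism $Q(\kk)\to\Gamma$. Its image contains $\omega(\chi)$ as soon as both ends of $\chi$ are joined to $\PP^2$ by links with trivial label.

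\subsection{Two pencils}

Let $(x,t)$ be affine coordinates on $\PP^2$, and let $J$ be the group of birational maps preserving the pencil of lines $t=\mathrm{const}$. It is generated by linear maps and by the group $\PGL_2(\kk(t))$ acting on $x$. We denote by $A$ the image of $J$ in $Q(\kk)$, and by $\langle f\rangle\in A$ the class of $(x,t)\mapsto (f(t)x,t)$. The following is standard; compare \cite[Section 4]{LZ20}.

\begin{lemma}\label{lem:J}
\begin{enumerate}
\item A homomorphism from $\Bir_\kk(\PP^2)$ that is not injective on $\PSL_2(\kk(t))$ is trivial on $\PGL_3(\kk)$.
\item $A$ is an elementary abelian $2$-group generated by the $\langle f\rangle$, $f\in\kk[t]\setminus\{0\}$. An element of $\PGL_2(\kk(t))$ of determinant $f$ has class $\langle f\rangle$, and $\langle f\rangle=1$ if $\deg f\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The groups $\PSL_2(\kk(t))$ and $\PSL_3(\kk)$ are simple and both contain $(x+1,t)$. So a homomorphism as in (1) kills both. It then kills $(c^2x,t)$ and $(c^3x,t)$, hence $(cx,t)$, for all $c\in\kk^*$. This proves (1).

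Likewise $\PSL_2(\kk(t))$ is trivial in $Q(\kk)$, so $A$ is a quotient of $\kk(t)^*/\kk(t)^{*2}$. Constants give linear maps, so it remains to see that $\langle t\rangle=1$. The map $(x/t,t)$ is the product of the linear map $(x/t,1/t)$ and of $(x,1/t)$. The latter is conjugate to $(1/x,t)$, which has constant determinant.
\end{proof}

\begin{example}\label{ex:euclid}
Let $\kk$ be \emph{Euclidean}, that is, an ordered field whose positive elements are squares. Its only quadratic extension is $\KK=\kk(i)$. Hence there is only one surface $X_8$, the Weil restriction of $\PP^1_\KK$. We use the coordinate $z=u+iv$ on it; the map $z\mapsto(u,v)$ is a link to $\PP^2$. The group $\Aut(X_8)$ is generated by $\PGL_2(\KK)$ and $z\mapsto\bar z$. It is generated by conjugates of the maps $z\mapsto \alpha z+\beta$ and $z\mapsto\bar z$, which are linear in $(u,v)$. So $\Aut(X_8)$ is trivial in $Q(\kk)$.

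As $\PGL_2(\KK)$ is $2$-transitive on $\PP^1(\KK)$, the group $\Aut(X_8)$ is transitive on the rational points and on the points of degree $2$. So there is only one conic bundle $C_6$. It is given by the pencil of circles $z\bar z=t$, and its singular fibers lie over $t=0,\infty$. Its automorphisms descend to $X_8$.
\end{example}

\section{Relations}\label{sec:relations}

A rank $3$ fibration over $\PP^1$ gives a square of elementary transformations, in which opposite edges are centered over the same point of $\PP^1$. We now consider rank $3$ fibrations over a point. We say that such a del Pezzo surface $T$, or its polygon, has type $(X;a,b)$ if $T$ is the blow-up of $X$ at two points of degrees $a$ and $b$. All polygons are drawn in \cite[Appendix]{LS21} and \cite[Theorem D]{BFSZ24}. We include a way to check those we need.

\begin{lemma}\label{lem:polygons}
The polygons of the types in Table~\ref{tab:polygons} run through the indicated sequence of links, once or twice as indicated.
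\end{lemma}

\begin{table}[ht]
\centering
$\begin{array}{lll}
\toprule
(\PP^2;1,1)&\PP^2\lk1\FF_1\lk1\FF_0\to\FF_0\lk1\FF_1\to\PP^2&\text{once}\\
(\PP^2;1,2)&\PP^2\lk1\FF_1\lk2\FF_1\to\PP^2\lk2X_8\lk1\PP^2&\text{once}\\
(\PP^2;1,3)&\PP^2\lk1\FF_1\lk3\FF_0\to\FF_0\lk3\FF_1\to\PP^2\lk3\PP^2&\text{once}\\
(\PP^2;1,5)&\PP^2\lk1\FF_1\lk5\FF_0\to\FF_0\lk5\FF_1\to\PP^2\lk5X_5\lk1\PP^2&\text{once}\\
(\PP^2;1,6)&\PP^2\lk1\FF_1\lk6\FF_1\to\PP^2\lk6\PP^2&\text{twice}\\
(\PP^2;1,7)&\PP^2\lk1\FF_1\lk7\FF_0\to\FF_0\lk7\FF_1\to\PP^2\lk7\PP^2&\text{twice}\\
(\PP^2;2,2)&\PP^2\lk2X_8\lk2C_6\lk1C_6\to X_8\lk1\PP^2&\text{once}\\
(\PP^2;2,5)&X_5\lk2X_8\lk1\PP^2\lk5X_5&\text{twice}\\
(\PP^2;2,6)&\PP^2\lk2X_8\lk6X_8\lk1\PP^2\lk6\PP^2&\text{twice}\\
(\PP^2;3,5)&\PP^2\lk5X_5\lk3X_5\lk1\PP^2\lk3\PP^2&\text{twice}\\
(X_8;2,2)&X_8\lk2C_6\lk2C_6\to X_8&\text{twice}\\
(X_8;2,5)&X_5\lk2X_8\lk2C_6\lk5C_6\to X_8\lk5X_5&\text{twice}\\
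\bottomrule
\end{array}$
\medskip
\caption{Some polygons. The number on an arrow is the degree of the base point.}\label{tab:polygons}
\end{table}

\begin{proof}
Each link determines the type of the next one by Table~\ref{tab:links}. Here we use that $T$ dominates no $\FF_n$ with $n\ge2$, and that an elementary transformation of degree $a$ changes $n$ by $a$ modulo $2$. So the polygon repeats the given sequence, and only the number of repetitions is in question.

Let $d=K_T^2$. An edge corresponds either to an exceptional curve $E$, with $E^2=K_T\cdot E=-a$, or to a conic bundle structure with fiber $f$. Consecutive edges give orthogonal classes, and the sectors they span cover the boundary of the cone of curves. As $-K_T$ is interior to this cone, the projections $E+\frac adK_T$ and $f+\frac2dK_T$ to the negative definite plane $K_T^\perp$ turn exactly once around the origin. The angle at a vertex is acute, and its squared cosine is
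\[
\frac{ab}{(a+d)(b+d)}\qquad\text{or}\qquad\frac{a}{a+d},
\]
according as $T$ is obtained from the vertex by blowing up two points of degrees $a,b$, or the vertex is a conic bundle and one point of degree $a$ is blown up. Adding the angles in each row gives $2\pi$ or $\pi$, as indicated. For instance, for $(\PP^2;2,6)$ the squared cosines are $\frac47,\frac37,\frac37,\frac47$, and the angles add up to $\pi$.
\end{proof}

\begin{lemma}\label{lem:symmetry}
Let $T$ be a del Pezzo surface with $K_T^2\le2$. Assume that $\kk$ is perfect, or that $\operatorname{char}\kk\ne2$ and $T$ is the blow-up of $\PP^2$ at distinct points. Then $T$ has an involution acting as $-1$ on $K_T^\perp$. If $T$ has Picard rank $3$, this involution acts on the polygon of $T$ as the half-turn.
\end{lemma}

\begin{proof}
Over a perfect field this is the Geiser or Bertini involution. In characteristic $\neq 2$, extensions of degree at most $8$ are simple. So the blown-up points are curvilinear over $\bar\kk$, and $T_{\bar\kk}$ is a del Pezzo surface with singularities of type $A_n$. Hence $|-K_T|$ or $|-2K_T|$ is a finite double cover of a plane or of a quadric cone \cite{Dem80}, and it is separable. Its involution is defined over $\kk$ and fixes only the multiples of $K_T$ in $\Pic(T)\otimes\mathbb Q$. The last claim follows from the picture in $K_T^\perp$ above.
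\end{proof}

The next two lemmas ensure that certain polygons exist.

\begin{lemma}\label{lem:aux}
Let $x\in\PP^2$ be a general point of degree $a\in\{3,5\}$ and let $p$ be a rational point. If $a=5$, assume that $p$ is not on the conic through $x$. Then $x$ and $p$ are general.
\end{lemma}

\begin{proof}
On the blow-up $T$ we have $-K_T=(H-E_p)+(2H-E_x)$, with the usual notation. If $a=3$, the class $2H-E_x$ is nef. If $a=5$, it is the class of the conic, which is integral and has anticanonical degree $1$. So $-K_T$ is positive on all curves that are not contracted by the fibration $|H-E_p|$. Since $x$ is not on a line and $a$ is prime, $x$ lies over a point of degree $a$ of $\PP^1$. The only reducible fiber then has two components of anticanonical degree $a$. As $K_T^2>0$, the Nakai--Moishezon criterion applies.
\end{proof}

\begin{lemma}\label{lem:X5}
Let $\kk$ be perfect and let $y_1\ne y_2$ be points on a surface $X$ of type $X_5$, of degrees $d_1=2$ and $d_2\le2$. Then they are general.
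\end{lemma}

\begin{proof}
We have $\Pic X=\ZZ K_X$, so all anticanonical curves on $X$ are integral. At least a pencil of them passes through the two points. Hence the anticanonical divisor of the blow-up $T$ is nef and big. Suppose that $C\sim-nK_X-m_1E_1-m_2E_2$ is an integral curve with $K_T\cdot C=0$, and let $h=h^0(\OO_C)$. Then $C^2<0$, so $C^2=-2h$. Thus
\[
\textstyle\sum d_jm_j=5n,\qquad 2h=\sum d_jm_j^2-5n^2\ge \frac{25}{4}n^2-5n^2=\frac54n^2 .
\]
The geometric components of $C$ are linearly independent in a lattice of rank at most $8$, so $h\le8$. Moreover $h$ divides $5n$ and $d_jm_j$.

If $h=5$, then $5\mid m_j$, which gives $n^2\equiv3\pmod 5$, a contradiction. Otherwise $h\mid n$, so $h=n=1$ and $\sum d_jm_j(m_j-1)=2$. This forces $d_2=1$ and $m_2=2$, and then $2m_1=3$, which is absurd.
\end{proof}

\section{Detour to fields and skew polynomials}\label{sec:algebra}

\begin{lemma}\label{lem:degrees}
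Assume that $S(\kk)$ contains none of $6,7,8$ and does not contain both $3$ and $5$. Then $S(\kk)$ is $\emptyset$, $\{3\}$, $\{5\}$, $\{2\}$ or $\{2,5\}$. In the last two cases $\kk$ is Euclidean.
\end{lemma}

\begin{proof}
An imperfect field of characteristic $2$ has an extension of degree $8$. So all extensions of degree $2$ or $4$ are separable. The maximal Galois $2$-extension $\kk(2)$ has no subextension of degree $8$, hence it is finite. By Becker's theorem \cite{Bec74}, if $1<[\kk(2):\kk]<\infty$, then $\kk$ is Euclidean and $[\kk(2):\kk]=2$. Thus the Galois closure of a quartic extension would have group $\mathfrak A_4$ or $\mathfrak S_4$. Both have a subgroup of index $6$, so $4\notin S(\kk)$. Finally $2$ and $3$ are not both in $S(\kk)$, as $6\notin S(\kk)$.
\end{proof}

Now let $\kk$ be a field of characteristic $0$ in which $-1$ is not a square, and let $\KK=\kk(i)$. Let $R=\KK[\sigma]$ be the ring of skew polynomials with $\sigma a=\bar a\sigma$. Its center is $\kk[t]$, where $t=\sigma^2$, and $D=R\otimes_{\kk[t]}\kk(t)$ is a quaternion division algebra. We write elements of $R$ as $g=\sum g_j\sigma^j$, with $g_j\in \KK$, and degrees are taken in $\sigma$.

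\begin{proposition}\label{prop:skew}
Let $g\mapsto[g]$ be a homomorphism from $D^*$ to a group. Assume that it is trivial on $\kk(t)^*$, on $\KK^*$ and on $\sigma$, and that $[g(c\sigma)]=[g(\sigma)]$ for all $g\in R\setminus\{0\}$ and $c\in\kk^*$. Then its image is an elementary abelian $2$-group.
\end{proposition}

\begin{proof}
Let $R_d$ be the space of polynomials of degree $<d$, and let $\Gamma_d$ be the group generated by the $[g]$ with $g\in R_d\setminus\{0\}$. Then $\Gamma_1$ is trivial. We assume that $\Gamma_d$ is an elementary abelian $2$-group and prove the same for $\Gamma_{d+1}$. Let $P=\sum p_j\sigma^j=f_0(t)+f_1(t)\sigma$ be monic of degree $d$, with $f_0,f_1\in\KK[t]$. Let $Z$ be the centralizer of $[P]$ in $\Gamma_d$.

In Steps 1 to 3 we show that $Z=\Gamma_d$. We may assume that $d\ge2$ and $[P]\notin\Gamma_d$. Then $P$ has no linear right factor and $P\notin\KK^*\kk[t]$. In particular $p_0\ne0$.

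\smallskip
\emph{Step 1: we may assume that $p_1\ne0$.} Suppose that $p_1=0$. For $c\in\KK^*$, division gives
\[
P=q\cdot(\sigma+c)+w_c,\qquad w_c=f_0(c\bar c)-f_1(c\bar c)\,c\in\KK^* .
\]
With $c'=\bar w_cc/w_c$ we get $(\sigma+c')P=P'(\sigma+c)$, where $P'=(\sigma+c')q+\bar w_c$ is monic of degree $d$. As $\Gamma_d$ is abelian, $[P']$ and $[P]$ have the same centralizer in $\Gamma_d$. Comparing the coefficients of $1$ and $\sigma$ gives $p_1'\bar c=\bar p_0-\bar w_cp_0/w_c$. So $p_1'=0$ only if $w_c/p_0\in\kk$. If this holds for all $c$, then by using $c$, $-c$ and $ic$ we find $f_1(c\bar c)=0$ and $f_0(c\bar c)\in p_0\kk$ for all $c$. Hence $P\in p_0\kk[t]$, which is excluded. We replace $P$ by some $P'$ with $p_1'\neq0$.

\smallskip
\emph{Step 2: symmetries.} For $g\in R_d\setminus\{0\}$, let $\psi(g)$ be the image of $[g]$ in $\Gamma_d/Z$. Write $\sigma g=\kappa P+u$ with $\kappa\in\KK$ and $u\in R_d$. Since $u_0=-\kappa p_0$, the map $M_P\colon g\mapsto u$ is a $\kk$-linear bijection of $R_d$.

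We claim that it preserves $\psi$. This is clear if $\kappa=0$. Otherwise $u^{-1}\sigma g=1+u^{-1}\kappa P$ commutes with $u^{-1}\kappa P$ in $D$. So $[u]^{-1}[g]$ commutes with $[u]^{-1}[P]$. It also commutes with $[u]$, hence it lies in $Z$.

For $c\in\kk^*$, the monic polynomial $P_c=c^{-d}P(c\sigma)$ satisfies $[P_c]=[P]$. So $\psi$ is also preserved by $M_{P_c}$, and thus by
\[
M_{P_c}M_P^{-1}\colon u\mapsto u-u_0p_0^{-1}(P-P_c).
\]
Multiplying by $c^d$, we obtain the first of the following three affine bijections of the space $U=\{u\in R_d\mid u_0=1\}$. All of them preserve $\psi$:
\[
h_c(u)=c^du-p_0^{-1}\bigl(c^dP(\sigma)-P(c\sigma)\bigr),\qquad s_c(u)=u(c\sigma),\qquad u\mapsto(1+i)u(1+i)^{-1}.
\]

\smallskip
\emph{Step 3: $\psi$ is trivial.} Let $\mathcal T$ be the group of translations of $U$ that preserve $\psi$. It is stable under the linear parts of the above maps. In characteristic $0$ the $d$-th powers generate $\kk$ additively, so $\mathcal T$ is a $\kk$-vector space. It is stable under $s_2$, so it is graded. The commutator $s_{-1}h_2s_{-1}h_2^{-1}$ is a translation whose coefficient of $\sigma$ is $2(2^d-2)p_1/p_0\ne0$. Conjugation by $1+i$ multiplies this coefficient by $i$. Therefore $\KK\sigma\subset\mathcal T$, that is, $\psi(u)$ does not depend on $u_1$ for $u\in U$.

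In particular $\psi(1+\kappa\sigma)=1$ for all $\kappa$. If $u\in U$ has degree $n\ge2$, we can change $u_1$ so that the remainder of $u$ modulo $\sigma+1$ vanishes. Then $u=u'(\sigma+1)$ with $u'\in U$ of degree $n-1$. By induction $\psi$ is trivial on $U$. Every non-zero element of $R_d$ has the form $\kappa u\sigma^j$ with $\kappa\in\KK^*$ and $u\in U$, so $Z=\Gamma_d$.

\smallskip
\emph{Step 4: conclusion.} The quaternion conjugate $P^*=\bar f_0-f_1\sigma$ satisfies $PP^*\in\kk[t]$, so $[P^*]=[P]^{-1}$. We also have $P^*=wPw^{-1}$, where $w=if_1\sigma$ if $f_1\ne0$ and $w=\sigma$ otherwise. As $[w]\in\Gamma_d$ commutes with $[P]$, we get $[P]^2=1$.

Finally let $P'=P+u$ be another monic polynomial of degree $d$. Then $P^{-1}P'=1+P^{-1}u$ commutes with $P^{-1}u$. Since $[u]$ commutes with $[P]$ and $[P']$, it follows that $[P]$ and $[P']$ commute.
\end{proof}

\section{Group homomorphisms}\label{sec:hom}

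In this section $\kk$ is infinite. We use the elementary fact that $\kk^n$ is not covered by fewer than $|\kk|$ proper Zariski closed subsets.

\subsection{Links between del Pezzo surfaces}

As in \cite{LZ20}, we find general points on a nodal cubic. The argument below also applies to inseparable points.

\begin{lemma}\label{lem:cubic}
Let $L_1,\dots,L_s$ be simple extensions of $\kk$ of distinct degrees $a_j$ with $\sum a_j\le8$. There are general points $x_1,\dots,x_s\in\PP^2$ with residue fields $L_1,\dots,L_s$.
\end{lemma}

\begin{proof}
The map $\theta\mapsto[\theta:\theta^2:\theta^3-1]$ identifies $\mathbb G_m$ with the smooth locus of a nodal cubic $\Delta$. If a curve avoids the node, the parameters of its intersection points with $\Delta$ have product $1$. Choose generators $\theta_j\in L_j^*$, let $x_j\in\Delta$ be the corresponding points, and let $T$ be their blow-up. The strict transform of $\Delta$ is an integral anticanonical curve of positive self-intersection. So $T$ is del Pezzo unless some integral curve $C\sim eH-\sum m_jE_j$ is disjoint from it. In that case
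\[
\textstyle 3e=\sum a_jm_j,\qquad \prod N_{L_j/\kk}(\theta_j)^{m_j}=1 .
\]
Moreover $-2e\le-2h^0(\OO_C)\le C^2\le e^2-\frac98e^2$, so $1\le e\le16$. Hence only finitely many non-zero tuples $(m_j)$ can occur. Multiplying the $\theta_j$ by suitable elements of $\kk^*$, we violate all the corresponding norm equations.
\end{proof}

\begin{proposition}\label{prop:univ}
If $S(\kk)$ contains $6$, $7$ or $8$, or both $3$ and $5$, then $Q(\kk)$ surjects onto $W_\kk$.
\end{proposition}

\begin{proof}
If possible, choose $a\in S(\kk)\cap\{6,7,8\}$, taking $a=8$ if $\kk$ is imperfect of characteristic $2$, and let $\mathcal F$ be the family of links $\PP^2\lk a\PP^2$. Otherwise let $a=3$, and let $\mathcal F$ be the family of links $X_5\lk3X_5$. In all cases $\kk$ has a simple extension $L$ of degree $a$. Each link of $\mathcal F$ is resolved by a del Pezzo surface $Y$ of Picard rank $2$. Let $I$ be the set of isomorphism classes of these surfaces. We label a link of $\mathcal F$ by the generator of $W_I$ indexed by $Y$, and all other links by $1$.

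A polygon containing the edge $Y$ comes from the blow-up of $Y$ at a point of degree $<K_Y^2$. If $a=8$ there is none. Otherwise the polygon has type $(\PP^2;1,7)$, $(\PP^2;1,6)$, $(\PP^2;2,6)$ or $(\PP^2;3,5)$. By Lemma~\ref{lem:polygons} it has exactly two edges in $\mathcal F$, and they are opposite. By Lemma~\ref{lem:symmetry} they have the same label. So we have defined a labelling, and it remains to realize $|\kk|$ distinct labels by links whose ends are joined to $\PP^2$ outside $\mathcal F$.

If $a\ge6$ let $X=\PP^2$. If $a=3$, Lemma~\ref{lem:cubic} gives general points $x_1,x_2\in\PP^2$ of degrees $3$ and $5$, with $\kk(x_1)=L$, and we let $X$ be the target of the link given by $x_2$. Then both ends of any link of $\mathcal F$ starting at $X$ are isomorphic to $X$ (use Lemma~\ref{lem:symmetry} if $a=3$). In both cases $X$ has a general point with residue field $L$, lying in an open set of $\PP^2$ that we identify with an open set of $X$.

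The $L$-points of an affine plane are the $\kk$-points of $\mathbb A^{2a}$. Having residue field $L$ is an open condition on them. So is being general: blowing up a flat family of local complete intersections commutes with base change, and ampleness is open. We thus obtain a non-empty open subset of $\mathbb A^{2a}$ whose $\kk$-points give links of $\mathcal F$. Since $Y$ has two extremal rays, those with a given label lie in finitely many $\Aut(X)$-orbits, hence in a closed subset of dimension at most $\dim\Aut(X)$. So it suffices to show that $\dim\Aut(X)<2a$.

This is clear for $X=\PP^2$. For $a=3$, let $p\in X$ be the rational point onto which the conic through $x_2$ is contracted; this conic is smooth. Over $\bar\kk$, the reduced connected stabilizer of $p$ acts on the blow-up of $p$. It therefore acts faithfully on $\PP^2$, preserving the conic. So it has dimension at most $3$, and $\dim\Aut(X)\le5$.
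\end{proof}

\subsection{Links between conic bundles}

Part (1) below refines the labelling of \cite{Sch22,BFSZ24} by recording the position of the base point. Part (2) is modelled on the invariant of \cite{Zim18}. Recall that over a perfect field the surfaces $X_5$ are classified by $\Lambda$, and that $\Aut(X_5)$ is the centralizer in $\mathfrak S_5$ of a transitive subgroup \cite[\S3.1]{Sko01}.

\begin{proposition}\label{prop:conic}
\begin{enumerate}
\item If $[\bar\kk:\kk]>2$, there is a surjection $Q(\kk)\to V$ given by a labelling that is non-trivial only on elementary transformations of Hirzebruch surfaces.
\item If $\kk$ is Euclidean, there is a surjection $Q(\kk)\to V$ given by a labelling that is non-trivial only on elementary transformations of $C_6$.
\item If $\kk$ is Euclidean and not real closed, then $Q(\kk)$ surjects onto $V\ast V\ast W_\Lambda$.
\end{enumerate}
\end{proposition}

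\begin{proof}
(1) Consider an elementary transformation of a Hirzebruch surface over a point $b\in\PP^1$ of degree $\ge8$. We label it by a basis vector indexed by the $\PGL_2(\kk)$-orbit of $b$. Its rank $2$ fibration has $K^2\le0$, so it occurs only in squares, where the labels cancel. There is a simple extension of degree $\ge8$, by \cite[Lemma 4.2]{Sch22} if $\kk$ is perfect and by adjoining a $p^3$-th root otherwise. As $\dim\PGL_2=3$, its generators give $|\kk|$ orbits. All Hirzebruch surfaces are joined to $\PP^2$ by links of degree $1$, so the homomorphism is onto.

(2) Consider an elementary transformation of $C_6$ over a point $\{\tau,\tau'\}$ of degree $2$. Here we use a coordinate over $\bar\kk$ in which the singular fibers lie over $0$ and $\infty$. We label it by a basis vector indexed by $\tau/\tau'+\tau'/\tau$, which does not depend on the coordinate. The points $\{1\pm ci\}$ give $|\kk|$ values. Apart from squares, these links occur only in polygons of type $(X_8;2,2)$.

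Write the two points of $X_8$, over $\bar\kk$, as $\{(u_1,v_1),(u_2,v_2)\}$ and $\{(u_3,v_3),(u_4,v_4)\}$ in $\PP^1\times\PP^1$. The polygon has two elementary transformations, one for the pencil through each point. The first pencil is given by $\frac{(u-u_1)(v-v_2)}{(u-u_2)(v-v_1)}$, so for it
\[
\frac{\tau}{\tau'}=\frac{(u_3-u_1)(u_4-u_2)}{(u_3-u_2)(u_4-u_1)}\Big/\frac{(v_3-v_1)(v_4-v_2)}{(v_3-v_2)(v_4-v_1)} .
\]
This expression is symmetric in the two points, so the two labels cancel.

(3) We use the labels of (1) and (2) in the first two factors, and label a link between $X_5$ and $X_8$ by the generator indexed by $X_5$. Such links occur only in polygons of type $(\PP^2;2,5)$ and $(X_8;2,5)$. There they are the only edges with non-trivial label, their number is even, and the two vertices $X_5$ are isomorphic by Lemma~\ref{lem:symmetry}. So this is a labelling. By Lemma~\ref{lem:X5}, each $X_5$ has links to $X_8$ and to $\PP^2$, which gives surjectivity.
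\end{proof}

\section{Fields with few small extensions}\label{sec:few}

Choose for each Mori fiber space $X$ a birational map $\mu_X\colon X\dashto\PP^2$. We do this for one representative of each isomorphism class, and transport it to the others by chosen isomorphisms. The \emph{class} of $\varphi\colon X\dashto X'$ is the image $[\varphi]\in Q(\kk)$ of $\mu_{X'}\varphi\mu_X^{-1}$. The group $Q(\kk)$ is generated by the classes of links and automorphisms.

We take $\mu_{\PP^2}=\mathrm{id}$, and for a Hirzebruch surface we let $\mu_X$ send the fibers to the lines $t=\mathrm{const}$. For a general rational point $p$ of a surface $X_5$, let $\ell_p\colon X_5\dashto\PP^2$ be the corresponding link. If there is such a point we fix one, $p_0$, and take $\mu_{X_5}=\ell_{p_0}$. We call \emph{Jonqui\`eres links} the links between two Hirzebruch surfaces or between $\FF_1$ and $\PP^2$.

\begin{lemma}\label{lem:inA}
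Automorphisms of the fibrations $\FF_n\to\PP^1$ have trivial class, and Jonqui\`eres links have class in $A$. If $\kk$ is infinite, then the links $\PP^2\lk3\PP^2$, the links $\ell_p$, and the automorphisms of any $X_5$ with a general rational point also have class in $A$.
\end{lemma}

\begin{proof}
In the usual chart, an automorphism of $\FF_n\to\PP^1$ is the product of a linear map and of an element of $\PGL_2(\kk(t))$ whose determinant is a product of powers of linear polynomials. So its class is trivial by Lemma~\ref{lem:J}. The class of a Jonqui\`eres link is represented by a product of linear maps and elements of $J$; note that the exchange of rulings $(x,t)\mapsto(t,x)$ is linear.

By Lemma~\ref{lem:aux}, a link $\PP^2\lk3\PP^2$ is an edge of a polygon of type $(\PP^2;1,3)$, all of whose other edges are Jonqui\`eres links. Let $p\ne p_0$ be a general rational point of $X_5$. The curve contracted by $\ell_{p_0}$ has no rational point away from $p_0$, so $\ell_{p_0}(p)$ is a rational point outside the conic contracted by $\ell_{p_0}^{-1}$. By Lemma~\ref{lem:aux}, $\ell_p$ and $\ell_{p_0}$ are edges of a polygon of type $(\PP^2;1,5)$, whose other edges are Jonqui\`eres links. Hence $[\ell_p]\in A$. Finally, for $g\in\Aut(X_5)$ the map $\ell_{p_0}g$ is a link of this kind and has class $[g]$.
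\end{proof}

Now let $\kk$ be Euclidean with $S(\kk)\subset\{2,5\}$. The Mori fiber spaces are $\PP^2$, the $\FF_n$, the surfaces $X_8$ and $C_6$ of Example~\ref{ex:euclid}, and the surfaces $X_5$. We take $z\mapsto(u,v)$ for $\mu_{X_8}$ and $\mu_{C_6}$. Let $B\subset Q(\kk)$ be the group of classes of birational selfmaps of $C_6$ that preserve the fibration.

\begin{lemma}\label{lem:B}
The group $B$ is an elementary abelian $2$-group. All isomorphisms of Mori fiber spaces have trivial class, and so do all links between $\PP^2$ and $X_8$ and between $X_8$ and $C_6$.
\end{lemma}

\begin{proof}
A birational selfmap preserving the fibration permutes the singular fibers \cite[Corollary 3.2]{Sch22}, so it acts on the base by $t\mapsto ct^{\pm1}$. Rational points are dense and satisfy $t\ge0$, so $c>0$. This action is therefore induced by the automorphism $z\mapsto\sqrt c\,z^{\pm1}$, whose class is trivial. So $B$ is the image of the automorphism group of the conic $z\bar z=t$ over $\kk(t)$. This group is $D^*/\kk(t)^*$, with $D$ as in Section~\ref{sec:algebra}, where $f_0+f_1\sigma$ acts by
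\[
z\mapsto\frac{f_0z+f_1t}{\bar f_1z+\bar f_0}.
\]
The elements $\gamma\in\KK^*$ and $\sigma$ act by the linear maps $z\mapsto\gamma z/\bar\gamma$ and $z\mapsto\bar z$. Conjugation by the linear map $z\mapsto cz$ transforms $g(\sigma)$ into $g(c\sigma)$. So Proposition~\ref{prop:skew} applies.

The group $\Aut(X_5)$ has order $1$ or $5$ and maps to the $2$-group $A$, so its classes are trivial. The other claims follow from Example~\ref{ex:euclid} and Lemma~\ref{lem:inA}.
\end{proof}

Let $X$ be one of the chosen surfaces of type $X_5$. For $p\in X(\kk)$ put $a_p=[\ell_p]\in A$, so that $a_{p_0}=1$. For a point $y\in X$ of degree $2$ let $m_y\colon X\dashto X_8$ be its link. By Lemma~\ref{lem:X5}, the pair $(y,p)$ gives a polygon of type $(\PP^2;2,5)$, and two distinct points $y,y'$ of degree $2$ give one of type $(X_8;2,5)$. The two elementary transformations in the latter have the same class $b_{y,y'}\in B$, by Lemmas~\ref{lem:symmetry} and~\ref{lem:B}.

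\begin{proposition}\label{prop:presentation}
Let $\kk$ be Euclidean with $S(\kk)\subset\{2,5\}$. Then $Q(\kk)$ is obtained from $A\ast B$ by adding the generators $\rho_y=[m_y]$ and the relations
\[
\rho_{g(y)}=\rho_y,\qquad (a_p\rho_y)^2=1,\qquad(\rho_{y'}\,b_{y,y'}\,\rho_y)^2=1 .
\]
Here $X$ runs over the chosen surfaces of type $X_5$, $g\in\Aut(X)$, $p\in X(\kk)$, and $y\ne y'$ are points of degree $2$ on $X$. In particular $Q(\kk)\simeq A\ast B$ if $S(\kk)=\{2\}$.
\end{proposition}

\begin{proof}
Isomorphisms have trivial class, which gives the first relation. It also shows, with Lemma~\ref{lem:symmetry}, that the two halves of a polygon of type $(\PP^2;2,5)$ or $(X_8;2,5)$ have the same class. By Table~\ref{tab:polygons} these classes are $a_p^{-1}\rho_y$ and $\rho_{y'}^{-1}b_{y,y'}\rho_y$. Taking $p=p_0$ gives $\rho_y^2=1$, and the other relations follow. So if $\widetilde Q$ is the group given by the presentation, there is a natural homomorphism $\pi\colon\widetilde Q\to Q(\kk)$. In particular $A$ and $B$ embed in $\widetilde Q$.

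We label the Jonqui\`eres links and the $\ell_p^{\pm1}$ by their classes in $A\subset\widetilde Q$, the elementary transformations of $C_6$ by their classes in $B\subset\widetilde Q$, the links $m_y^{\pm1}$ by $\rho_y$, and the remaining links by $1$.

By Table~\ref{tab:links}, a polygon is a square over $\PP^1$, or has only Hirzebruch surfaces as vertices, or has one of the types
\[
(\PP^2;1,1),\ (\PP^2;1,2),\ (\PP^2;1,5),\ (\PP^2;2,2),\ (X_8;2,2),\ (\PP^2;2,5),\ (X_8;2,5).
\]
The last two types give relations of $\widetilde Q$. In every other polygon, all labels lie in $A$ or all lie in $B$. Their product is trivial in $Q(\kk)$, hence in $\widetilde Q$. So we have a labelling, and it induces $\omega\colon Q(\kk)\to\widetilde Q$ with $\pi\omega=\mathrm{id}$.

A map preserving a conic bundle structure is a product of elementary transformations and isomorphisms \cite[Corollary 3.2]{Sch22}. Hence $\omega$ maps $A$ and $B$ into their copies in $\widetilde Q$, and so onto them. Finally $\omega([m_y])=\rho_y$. Thus $\omega$ is surjective, and it is the inverse of $\pi$.
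\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The five cases are exclusive, and they are exhaustive by Lemma~\ref{lem:degrees}. Case~\eqref{c:univ} is Proposition~\ref{prop:univ}. Case~\eqref{c:twofive} follows from Propositions~\ref{prop:presentation} and~\ref{prop:conic}(3). For the other cases, note that an elementary abelian $2$-group of cardinality at most $|\kk|$ that surjects onto $V$ is isomorphic to $V$.

Assume that $S(\kk)$ is $\emptyset$, $\{3\}$ or $\{5\}$. By Table~\ref{tab:links}, the only links are the Jonqui\`eres links, the links $\PP^2\lk3\PP^2$ and the $\ell_p^{\pm1}$. So $Q(\kk)=A$ by Lemma~\ref{lem:inA}. If $\kk=\bar\kk$ this group is trivial by Lemma~\ref{lem:J}. Otherwise $[\bar\kk:\kk]>2$, and $A\simeq V$ by Proposition~\ref{prop:conic}(1).

Assume that $S(\kk)=\{2\}$, so that $Q(\kk)\simeq A\ast B$. The surjection of Proposition~\ref{prop:conic}(2) is trivial on $A$, so $B\simeq V$. If $\kk$ is not real closed, the surjection of Proposition~\ref{prop:conic}(1) is trivial on $B$, so $A\simeq V$. If $\kk$ is real closed, then $A$ is generated by the $\langle f\rangle$ with $f$ irreducible of degree $2$. The map $(f(t)/x,t)$ has class $\langle f\rangle$. It is conjugate to the automorphism $x\leftrightarrow x'$ of the quadric $xx'=f(t)$, whose closure is $X_8$. Hence $A$ is trivial.
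\end{proof}

\section{Bounding the number of free factors}\label{sec:bounds}

We prove the upper bounds for the smaller group $N_I=W_I/[[W_I,W_I],W_I]$, which is finite if $I$ is finite. A surjection $\Bir_\kk(\PP^2)\to N_I$ factors through $Q(\kk)$ by Lemma~\ref{lem:J}. Let $\nu\colon Q(\kk)\to\bigoplus_I\ZZ/2\ZZ$ be its composition with the abelianization of $N_I$. The \emph{weight} of a vector is the number of its non-zero coordinates.

If $g^2=1$, then $\nu(g)$ has weight at most $1$. Indeed, for $j\ne j'$ the quotient $N_{\{j,j'\}}$ is dihedral of order $8$, and an element of it with both coordinates non-zero has order $4$. Note also that a subspace whose vectors all have weight at most $n$ has dimension at most $n$, as one sees from a basis in reduced echelon form.

\begin{lemma}\label{lem:upper}
In cases \eqref{c:two} and \eqref{c:twofive}, if $\Bir_\kk(\PP^2)$ surjects onto $N_I$, then $|I|\le2+|\Lambda|$.
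\end{lemma}

\begin{proof}
The spaces $\nu(A)$ and $\nu(B)$ have dimension at most $1$, and each $\nu(\rho_y)$ has weight at most $1$. Let $y,y'$ lie on the same $X_5$, and suppose that $\nu(\rho_y)$ and $\nu(\rho_{y'})$ are distinct basis vectors. By Proposition~\ref{prop:presentation}, the vector $\nu(\rho_y)+\nu(\rho_{y'})+\nu(b_{y,y'})$ has weight at most $1$. So one of the two lies in $\nu(B)$. Hence each $X_5$ contributes at most one dimension modulo $\nu(B)$.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $\beta(q)$ be the number of isomorphism classes of rational del Pezzo surfaces of degree $1$ and Picard rank $2$ over $\kk=\FF_q$.
\begin{enumerate}
\item $\Bir_\kk(\PP^2)$ surjects onto $W_I$ for $|I|=\beta(q)$.
\item If it surjects onto $N_I$, then $|I|\le\beta(q)+O(q^6)$.
\item $\beta(q)=\frac{47}{168}q^8+O(q^7)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The links given by these surfaces lie in no polygon, so each can be labelled by the generator indexed by its surface, as in \cite{LZ20}. Their two ends are isomorphic by Lemma~\ref{lem:symmetry}. So every Mori fiber space is joined to $\PP^2$ by other links, and the homomorphism is onto.

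(2) Over a finite field, a del Pezzo surface of degree at least $5$ is determined by the action of Frobenius on its geometric Picard group. So there is exactly one Mori fiber space of each of the types $X_8,X_6,X_5,C_6,C_5$. The automorphism groups of $X=\PP^2,X_8,X_6,X_5$ have orders
\[
|\PGL_3(\FF_q)|,\qquad 2\,|\PGL_2(\FF_{q^2})|,\qquad 6(q^2-q+1),\qquad 5 .
\]
The group $Q(\kk)$ is generated by $A$, by the last three of these groups, by the groups of selfmaps of $C_5$ and $C_6$ that preserve the fibration, and by one link for each del Pezzo surface $Y$ of Picard rank $2$. The first two items contribute $O(q^6)$ dimensions to the image of $\nu$.

The generic fiber of $C_5$ or $C_6$ is a conic without rational point. Its automorphism group is thus $D'^*/\kk(t)^*$ for a quaternion division algebra $D'$. For $g\in D'^*$ choose $u\ne0$ such that $u$ and $ug$ have trace $0$. Then $u^2$ and $(ug)^2$ are central, so $\nu(g)$ has weight at most $2$. Hence the automorphisms of each generic fiber contribute at most $2$ dimensions. The action on the base contributes at most $|\PGL_2(\FF_q)|<q^3$ more.

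Finally, $Y$ is $\FF_0$ or the blow-up of some $X$ at a point of degree $a$. There are $O(q^{2a})$ such points, which is $O(q^6)$ if $a\le3$. If $a\ge4$, then $K_Y^2\le5$ and $|\Aut(Y)|$ is bounded. So the points form $O(q^{2a}/|\Aut(X)|)=O(q^{10-2K_Y^2})$ orbits. Thus there are $O(q^6)$ surfaces $Y$ with $K_Y^2\ge2$.

(3) The Bertini involution exchanges the two contractions of $Y$. So $\beta(q)$ is the sum, over the four surfaces $X$, of the number of $\Aut(X)$-orbits of general points of degree $a=K_X^2-1$. The surface $X$ has $q^{2a}/a+O(q^{2a-1})$ points of degree $a$.

In every characteristic, a general del Pezzo surface of degree $1$ has only two automorphisms \cite{DM22,DM23}. On the split form of $X$ over $\ZZ$, the $a$-tuples whose blow-up is such a surface therefore form a constructible set that is dense in each fiber. Its complement lies in a hypersurface of degree bounded independently of $q$. Hence all but $O(q^{2a-1})$ points of degree $a$ are general and have trivial stabilizer. Dividing by $|\Aut(X)|$ gives
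\[
\beta(q)=\Bigl(\frac18+\frac1{7\cdot2}+\frac1{5\cdot6}+\frac1{4\cdot5}\Bigr)q^8+O(q^7)=\frac{47}{168}\,q^8+O(q^7).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
For finite fields this is Proposition~\ref{prop:finite}. For infinite fields the surjections come from Theorem~\ref{thm:main}. The upper bounds hold in cases \eqref{c:closed} and \eqref{c:ab} because $Q(\kk)$ is trivial or abelian, while $N_I$ is non-abelian for $|I|\ge2$. They hold in cases \eqref{c:two} and \eqref{c:twofive} by Lemma~\ref{lem:upper}, and in case \eqref{c:univ} because $\Bir_\kk(\PP^2)$ has cardinality $|\kk|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (1) follows from Theorem~\ref{thm:main} and, in case~\eqref{c:univ}, from the generation by involutions \cite[Theorem 1.1]{LS21}.

Finite quotients factor through $Q(\kk)$ by Lemma~\ref{lem:J}, which gives the first claim of (2). Over the other fields, the Cremona group surjects onto $(\ZZ/2\ZZ)^2\ast\ZZ/2\ZZ$ or onto a free product of three groups of order two, by Theorem~\ref{thm:main} or, for finite fields, by \cite[Theorem 4]{Sch22}. Both groups contain a non-abelian free subgroup of finite index.

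If $r(\kk)$ is infinite, every finite group generated by involutions is a quotient of $W_{\mathbb N}$, hence of $\Bir_\kk(\PP^2)$. If $r(\kk)$ is finite, the upper bounds above show that the finite group $N_I$ is not a quotient when $I$ is a large enough finite set. This proves (3).
\end{proof}

\end{document}
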